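\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Degree sets of symmetric groups]{\bf Recognizing symmetric groups from character degrees without multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 5$ we find all finite groups $G$ having the same set of irreducible character degrees as $S_n$. For $n\geq 6$ they are the groups with $G'\cong A_n$ and $G/Z(G)\cong S_n$. This settles a problem of Vasil'ev. For $n\geq 22$ we prove that the seven smallest non-trivial degrees alone force $G$ to have $A_n$ or $S_n$ as a quotient, and that the six smallest do not.
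\end{abstract}

\maketitle

\section{Introduction and Notations}

Throughout, groups are finite and characters are taken over $\C$. For a group $G$, write $\cd(G)$ for the set of degrees of its irreducible characters, and $X_1(G)$ for the same degrees listed with multiplicities. Tong-Viet \cite{TV} proved that $X_1(G)=X_1(S_n)$ implies $G\cong S_n$. The analogous question for the double covers was settled in \cite{BNOT}, while the statement fails for almost simple groups in general \cite{BY}. The proof in \cite{TV} uses $|G|$, $|G:G'|$ and the class number of $G$, none of which can be read from $\cd(G)$.

For the set $\cd(G)$, the closest earlier result is due to Bessenrodt, Tong-Viet and Zhang \cite{BTZ}. They confirmed Huppert's conjecture \cite{Hupp} for alternating groups: if $n\geq 5$ and $\cd(G)=\cd(A_n)$, then $G$ is the direct product of $A_n$ and an abelian group. For symmetric groups, Vasil'ev \cite[Problem 3.3]{Vas} recently recorded as open even the question whether $\cd(G)$ and $|G|$ together suffice. Our first theorem needs no assumption on the order.

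\begin{theorem}\label{main}
Let $G$ be a group and $n\geq 5$. Then $\cd(G)=\cd(S_n)$ if and only if $G/Z(G)\cong S_n$ and either $G'\cong A_n$, or $n=5$ and $G'\cong SL_2(5)$.
\end{theorem}

The second alternative occurs for $GL_2(5)$. In the first, $S_n$ need not be a direct factor, as one sees from $A_n\rtimes\Z_4$ with a generator acting as a transposition. Vasil'ev's problem now has the following answer.

\begin{corollary}\label{cor}
If $n\neq 4$, $|G|=n!$ and $\cd(G)=\cd(S_n)$, then $G\cong S_n$. For $n=4$ the group $SL_2(3)$ is a counterexample.
\end{corollary}

All these statements, like those in \cite{TV,BTZ}, make an assumption on every degree of $G$. Our second theorem shows that $A_n$ is detected by a number of degrees that does not depend on $n$. Let $d_1(G)<d_2(G)<\cdots$ be the members of $\cd(G)$ other than $1$, and let $b(G)=\max\cd(G)$.

\begin{theorem}\label{seven}
Let $n\geq 22$ and let $G$ be a group with $d_i(G)=d_i(S_n)$ for $1\leq i\leq 7$.

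$(a)$ Some quotient of $G$ is isomorphic to $A_n$ or $S_n$.

$(b)$ If also $b(G)\leq b(S_n)$, then $G'$ is isomorphic to $A_n$ or to its double cover.

\noindent On the other hand, there is a metabelian group $H$ with $d_i(H)=d_i(S_n)$ for $1\leq i\leq 6$.
\end{theorem}

These seven numbers are also the smallest non-trivial degrees of $A_n$ \cite[Lemma 3.1]{BTZ}, so the theorem applies equally to alternating groups. Our third theorem extends \cite[Theorem 3.1]{TV} from almost simple groups to all non-solvable groups.

\begin{theorem}\label{incl}
Let $G$ be a non-solvable group and $n\geq 5$. Then $\cd(G)\subseteq\cd(S_n)$ if and only if either $G$ has the structure described in Theorem \ref{main}, or $n=6$, $G'\cong A_6$ and $G/Z(G)\cong M_{10}$.
\end{theorem}

The argument runs as follows. We take a smallest quotient of $G$ with an irreducible character $\chi$ of degree $n-1$ and decompose $\chi\bar\chi$. This quotient either has only two degrees or is almost simple (Theorem \ref{red}); the reduction is of the kind used for tensor powers in \cite{GT}. The first case is excluded in Theorem \ref{twodeg}, which adapts and shortens the argument of \cite[Section 4]{BTZ}. In the second case we build from $\chi$ a commutative associative algebra of dimension $n$, and the group permutes its primitive idempotents $4$-transitively (Theorem \ref{four}). The kernel is then controlled by the largest degree alone (Theorem \ref{ker}). The idea of producing too large a degree by counting characters is taken from \cite{BTZ}, where it rests on results about the non-coprime $k(GV)$ problem and needs $n\geq 17$. Here a single orbit is enough, for all $n\geq 5$. We use the classification of finite simple groups, standard character tables, and a theorem of Debaene \cite{Deb} whose proof is partly computational.

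We finish with some notation. The class number of $G$ is $k(G)$, and $c(G)=|G|k(G)$ is the number of commuting ordered pairs in $G$. Thus $c(H)\leq c(G)$ for $H\leq G$, and $c(G)\leq |N|^2c(G/N)$ for $N\unlhd G$. For $\chi\in\Irr(G)$, let $\ell(\chi)$ be the number of linear characters $\lambda$ with $\lambda\chi=\chi$. It equals both $[\chi_{G'},\chi_{G'}]$ and the number of linear constituents of $\chi\bar\chi$, and it divides $|G:G'|$ and $\chi(1)^2$. Once $n$ is fixed, we put
\[
d=n-1,\qquad d_2=\frac{n(n-3)}{2}=\frac{(d+1)(d-2)}{2},\qquad d_3=d_2+1=\frac{d(d-1)}{2}.
\]
Otherwise we follow \cite{Isaacs} and \cite{atlas}.

\section{Preliminaries}

We begin with the degrees of $S_n$. Tables \ref{T1} and \ref{T2} record the parts of the known character tables (see \cite{atlas,GAP}) that we need for small $n$.

\begin{table}[ht]
\caption{Non-trivial degrees of $S_n$ for $5\leq n\leq 10$}\label{T1}
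\begin{tabular}{c|l}
\hline
$n$ & degrees\\ \hline
$5$ & $\mathbf{4},\mathbf{5},\mathbf{6}$\\
$6$ & $5,\mathbf{9},\mathbf{10},\mathbf{16}$\\
$7$ & $\mathbf{6},\mathbf{14},15,\mathbf{20},21,35$\\
$8$ & $7,14,20,21,28,35,\mathbf{42},56,\mathbf{64},70,\mathbf{90}$\\
$9$ & $8,27,28,42,\mathbf{48},56,\mathbf{70},84,105,120,\mathbf{162},168,189,216$\\
$10$ & $9,35,36,42,75,84,90,126,160,210,225,252,288,300,315,$\\
 & $\mathbf{350},448,450,525,\mathbf{567},\mathbf{768}$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Degrees $x$ of $S_n$ with $d_3<x\leq dd_3$}\label{T2}
\small
\begin{tabular}{c|l||c|l}
\hline
$n$ & $x$ & $n$ & $x$\\ \hline
$11$ & $110,120,132,165,210,231,252,330,385$ & $17$ & $544,560,1105,1700,1820$\\
$12$ & $132,154,165,275,297,320,330,462$ & $18$ & $663,680,1344,2244$\\
$13$ & $208,220,429,495,572,792$ & $19$ & $798,816,1615$\\
$14$ & $273,286,429,560,637,715,1001$ & $20$ & $950,969,1920$\\
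$15$ & $350,364,715,910,1001$ & $21$ & $1120,1140,2261$\\
$16$ & $440,455,896,1260,1365,1430$ & & \\ \hline
\end{tabular}
\end{table}

\begin{lemma}\emph{(Rasala \cite{Ras}; the character tables for $n\leq 14$).}\label{ras}
For $n\geq 10$ the three smallest non-trivial degrees of $S_n$ are $d,d_2,d_3$. For $n\geq 14$ the fourth is $d_4=n(n-1)(n-5)/6$. For $n\geq 22$ the next three are
\[
d_5=\tfrac16(n-1)(n-2)(n-3),\quad d_6=\tfrac13n(n-2)(n-4),\quad d_7=\tfrac1{24}n(n-1)(n-2)(n-7).
\]
\end{lemma}

\begin{lemma}\label{known}
Let $n\geq 5$.

$(a)$ \emph{(\cite[Theorem 5.1]{BBOO}).} If $n\geq 10$ and $x>1$ is a prime power in $\cd(S_n)$, then $x=n-1$.

$(b)$ \emph{(\cite[Theorem 3.1]{TV}).} An almost simple group $H$ with $\cd(H)\subseteq\cd(S_n)$ has socle $A_n$.

$(c)$ \emph{(\cite{Deb}).} Some degree of $A_n$ is not a degree of $S_n$.
\end{lemma}

The next lemma is the analogue for $S_n$ of part of \cite[Lemma 3.3]{BTZ}.

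\begin{lemma}\label{gaps}
Let $n\geq 11$.

$(a)$ The degrees of $S_n$ not exceeding $d^2$ are $1,d,d_2,d_3$.

$(b)$ If $n\neq 14$ then $dd_2\notin\cd(S_n)$. If $d\equiv 2\pmod 4$ then $dd_2/2\notin\cd(S_n)$.

$(c)$ If $n\neq 13$ and $s>1$ divides $d$, then $sd_3\notin\cd(S_n)$.
\end{lemma}

\begin{proof}
For $n\leq 21$ use Table \ref{T2}. For $n\geq 22$ we have
\begin{equation}\label{chain}
d_3<d^2<d_4<d_5<dd_2/2<d_6<dd_2<dd_3<d_7,
\end{equation}
which gives $(a)$ and $(b)$. If $sd_3=d_4$, then $3s(n-2)=n(n-5)$, so $n-2$ divides $6$. If $sd_3=d_5$, then $3s=n-3$, so $s$ divides $2$ and $n=9$. If $sd_3=d_6$, then $3s(n-1)=2n(n-4)$, so $n-1$ divides $6$. None of these is possible.
\end{proof}

Stronger forms of the following bound are obtained from the branching rule in \cite{HHN}. We include the short argument that we need.

\begin{lemma}\label{big}
If $n\geq 5$ then $b(S_n)^2<|A_n|$.
\end{lemma}

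\begin{proof}
As $16^2<360$, we may take $n\neq 6$. Let $\chi^\lambda(1)=b(S_n)$, where the partition $\lambda$ has $r$ removable nodes. From $n\geq r(r+1)/2$ we get $n-r\geq r+1$. Restricting to $S_{n-1}$ and inducing back gives $(n-r)\chi^\lambda(1)=\sum_\mu\chi^\mu(1)$, a sum over at most $r(r+1)$ distinct partitions $\mu\neq\lambda$. The Cauchy--Schwarz inequality yields $\sum_\mu\chi^\mu(1)^2>\chi^\lambda(1)^2$, so $n!>2b(S_n)^2$.
\end{proof}

We turn to subgroups of $A_n$. Call a set $\Delta\subseteq\{1,\dots,n\}$ a \emph{small support} of $T\leq A_n$ if $|\Delta|<n/3$ and $T$ lies between the pointwise and the setwise stabilizers of $\Delta$ in $A_n$.

\begin{lemma}\label{sub}
If $n\geq 5$ and $T\leq A_n$ has no small support, then $c(T)\leq|A_n|$.
\end{lemma}

\begin{proof}
We must show that $k(T)\leq|A_n:T|$. Mar\'oti \cite{Mar} proved that a permutation group of degree $n>2$ has at most $3^{(n-1)/2}$ classes. Put $r=\lceil n/3\rceil$. For $n=5,\dots,9$ the values of $\binom nr$ are $10,15,35,56,84$. These are at least $\lfloor 3^{(n-1)/2}\rfloor$, and the last three exceed $3^{(n-1)/2}$. For $n\geq 7$, replacing $n$ by $n+3$ multiplies $\binom nr$ by
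\[
\frac{2(n+1)(n+2)(n+3)}{(2r+2)(n-r+1)(n-r+2)}\geq\frac{27}{4}\cdot\frac{(n+1)(n+2)(n+3)}{(n+5/2)^3}>3^{3/2},
\]
by the inequality of arithmetic and geometric means. So the lemma holds whenever $|A_n:T|\geq\binom nr$.

By \cite[Theorem 5.2A]{DM}, a subgroup of index less than $\binom nr$ with no small support is either $(S_m\wr S_2)\cap A_n$ with $n=2m$, or one of $D_{10}<A_5$, $L_2(5)<A_6$, $L_3(2)<A_7$, $AGL_3(2)<A_8$. The last four have $4,5,6,11$ classes and indices $6,6,15,15$. In the first family the index is $\frac12\binom{2m}{m}$. For $m=3,4$ the class numbers are $6,16$ and the indices are $10,35$. For $m=5$ we have $k(T)\leq 2k(S_5\wr S_2)=70<126$. For $m=6$ the index is $462>3^{11/2}$, and it more than triples each time $m$ increases by one.
\end{proof}

\begin{lemma}\label{orbit}
Let $A_n$, $n\geq 5$, act non-trivially by automorphisms on a finite abelian group $V$. Then the stabilizer $T$ of some element of $V$ satisfies $c(T)\leq|A_n|$.
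\end{lemma}

\begin{proof}
Otherwise every stabilizer has a small support. Choose $v\in V$ and a small support $\Delta$ of its stabilizer with $s=|\Delta|$ as large as possible. Then $s\geq 1$. Some conjugate $w$ of $v$ has a stabilizer with a small support $\Delta'$ of size $s$ disjoint from $\Delta$. Let $\Gamma$ be a small support of the stabilizer of $v+w$.

The pointwise stabilizer of $\Gamma\cup\Delta'$ fixes $v+w$ and $w$. It therefore fixes $v$ and preserves $\Delta$. It is also transitive on the complement of $\Gamma\cup\Delta'$, whose size is at least $n-2s\geq\max(3,s+1)$. Hence $\Delta$ misses this complement, that is, $\Delta\subseteq\Gamma$. By symmetry $\Delta'\subseteq\Gamma$. So $|\Gamma|\geq 2s$, against the choice of $s$.
\end{proof}

The next lemma collects standard facts on solvable quotients.

\begin{lemma}\label{frob}
Let $G/K$ be a non-abelian solvable group whose proper quotients are abelian. Then $\cd(G/K)=\{1,f\}$ for some $f$, and one of the following holds for some prime $p$.

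$(a)$ $G/K$ is a $p$-group, and $fx\in\cd(G)$ whenever $x\in\cd(G)$ is prime to $p$.

$(b)$ $G/K$ is a Frobenius group with a cyclic complement of order $f$, whose kernel $N/K$ is a chief factor of order $p^a>f$. For each $x\in\cd(G)$ there is a divisor $t$ of $\gcd(f,x)$ with the following properties. If $fx/t\notin\cd(G)$, then $p^a$ divides $x^2$. If in addition $t=1$, or $t=2$ and $f\equiv 2\pmod 4$, then $x$ is divisible by a power $e>1$ of $p$ with $e\equiv\pm1\pmod f$.
\end{lemma}

\begin{proof}
The structure of $G/K$ is given in \cite[Lemma 12.3]{Isaacs}. In case $(a)$, characters of degree prime to $p$ remain irreducible on $K$, and Gallagher's theorem applies.

In case $(b)$, let $\chi\in\Irr(G)$ have degree $x$, let $\psi\in\Irr(N)$ lie under $\chi$, and put $I=I_G(\psi)$ and $t=|G:I|$. As $G/N$ is cyclic, $\psi(1)=x/t$. Suppose $f\psi(1)\notin\cd(G)$. By \cite[Theorem 12.4]{Isaacs}, $\psi$ vanishes outside $K$ and $p^a$ divides $\psi(1)^2$. In particular $\psi_K$ is reducible.

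Under the additional assumption, $N/K$ is a chief factor of $I$. Indeed, if $t=2$ then $G/N$ is generated by $I/N$ and an involution inverting $N/K$. By \cite[Theorem 6.18]{Isaacs}, either $\psi_K$ is a sum of $p^a$ conjugates, and we take $e=p^a$, or $\psi_K=e\theta$ with $\theta\in\Irr(K)$ and $e^2=p^a$. In the latter case $\theta$ is $I$-invariant and fully ramified in $N$, so $I$ preserves the associated non-degenerate alternating form on $N/K$. An irreducible cyclic subgroup of $Sp_a(p)$ has order dividing $p^{a/2}+1$ \cite[Satz II.9.23]{HuppI}. Thus $f/t$ divides $e+1$. If $t=2$, then $p$ and $f/2$ are odd, so $f$ also divides $e+1$.
\end{proof}

Finally, we compare outer automorphism groups with minimal degrees.

\begin{lemma}\label{out}
Let $G$ be almost simple with socle $S$, and let $x\geq 21$ be an odd member of $\cd(S)$. If $l\geq 5$ divides $|G:G'|$ and is prime to $x$, then $x>5l$.
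\end{lemma}

\begin{proof}
Since $|\Out(S)|\geq 5$, the group $S$ is of Lie type, with parameter $q=p^f$. We use the structure of $\Out(S)$ and the lower bounds for degrees in \cite{LS}; the ones needed are stated as they occur. Note that $l\leq|\Out(S)|/2$ if $\Out(S)$ is non-abelian.

Let $S=L_2(q)$. If $q$ is even, then $5\leq l\leq f$ and $x\geq q-1>5f$. If $q$ is odd, then $l$ divides $2f$, so $f\geq 3$, and $x\geq(q-1)/2>10f$ unless $q\in\{27,81\}$. For $q=81$ we have $x\geq 41>10f$. For $q=27$ we would have $x=27$ and $l=6$, which are not coprime.

Let $S=L_m(q)$ or $U_m(q)$ with $m\geq 3$, and put $\delta=\gcd(m,q-1)$ or $\gcd(m,q+1)$ respectively. Then $\Out(S)$ has order $2\delta f$ and is non-abelian if $\delta\geq 3$. If $m=3$, then $l\leq 3f$, so $f\geq 2$, and $x\geq q^2-q>15f$ unless $q=4$. In that case $S=L_3(4)$, whose odd non-trivial degrees are at least $35>15f$. If $m\geq 4$, then $l\leq\max(4,\delta)f$. This forces $q\geq 4$ and $l\leq(q+1)f$, whereas $x\geq(q^4-q)/(q+1)>5(q+1)f$.

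Let $S$ have type $D_m$ or ${}^2D_m$ with $m\geq 4$, or type ${}^3D_4$, $E_6$ or ${}^2E_6$. If $q=2$, then $\Out(S)$ embeds in $S_3$, and $l\geq 5$ is impossible. If $q\geq 3$, then $l\leq 24f$ and $x\geq q^3(q^2-1)>120f$.

For $S={}^2B_2(q)$ we have $5\leq l\leq f$ and $x\geq q-1>5f$. In all other cases $l\leq 2f$, so $f\geq 3$ and $x\geq(q^2-1)/2>10f$.
\end{proof}

\section{Proofs of the main results}

In the first two theorems we work under the following hypothesis.

\medskip
\noindent$(*)$ \emph{$G$ has an irreducible character of degree $d$, every such character is faithful, and every degree of $G$ not exceeding $d^2$ lies in $\{1,d,d_2,d_3\}$.}
\medskip

Under $(*)$, a character of degree less than $d$ is a sum of linear characters.

\begin{theorem}\label{red}
Let $n\geq 11$, and suppose that $G$ satisfies $(*)$ and $\cd(G)\neq\{1,d\}$. Then $G$ is almost simple, and the following hold for all $\chi,\chi'\in\Irr(G)$ of degree $d$.

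$(a)$ $\chi$ is irreducible on the socle of $G$.

$(b)$ $\chi'\bar\chi$ has exactly one irreducible constituent of degree $d_2$, counted with multiplicity, if $\chi'=\lambda\chi$ for a linear character $\lambda$. Otherwise it has none.

$(c)$ The irreducible constituents of $\chi\bar\chi$ have degrees either $1,d,d_2,d_3$, or $1,d,\dots,d,d_2$ with $d$ repeated $(d+1)/2$ times.
\end{theorem}

\begin{proof}
Let $\chi'\bar\chi$ have $a_0,a_1,a_2,a_3$ constituents of degrees $1,d,d_2,d_3$ respectively. Since $d\geq 10$ we have $3d_2>d^2$, and therefore
\begin{equation}\label{count}
d^2=a_0+a_1d+a_2d_2+a_3d_3,\qquad a_2+a_3\leq 2,\qquad 2a_0\equiv 2a_2\pmod d.
\end{equation}

{\bf Step 1.} $\ell(\chi)=1$. Take $\chi'=\chi$, so that $a_0=\ell(\chi)$, and suppose $a_0>1$. Let $\chi_{G'}$ be $e$ times the sum of the $t$ conjugates of $\theta\in\Irr(G')$. Then $a_0=e^2t$ and $d=et\theta(1)$. By \cite[Theorem 6.22]{Isaacs}, $\chi=\eta^G$ for a character $\eta$ of a subgroup $H\geq G'$ with $\eta_{G'}$ irreducible. So $H$ is normal of index $h=et>1$, and $\chi\bar\chi=(\eta\bar\chi_H)^G$ is a sum of $h$ characters of degree $d^2/h$.

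If $h=2$, then $a_0\in\{2,4\}$, and \eqref{count} forces $a_0=a_2=2$. Each of the two summands then consists of one constituent of degree $d_2$ and a remainder of degree $d/2+1<d$. These remainders are sums of linear characters, contrary to $a_0=2$.

Hence $h\geq 3$. Then $d^2/h<d_2$, so $a_2=a_3=0$ and $d$ divides $a_0$. From $d^2=a_0t\theta(1)^2$ we obtain $t\theta(1)^2\leq d$. A representation affording $\theta$ extends to a projective representation of $I_G(\theta)$. Conjugation by its matrices affords a character $1+\rho$ of $I_G(\theta)$ that restricts to $\theta\bar\theta$. Now $\rho^G$ has degree $t(\theta(1)^2-1)<d$, so all its constituents are linear. Thus $\theta\bar\theta$ is a multiple of $1_{G'}$, which means that $\theta(1)=1$. So $\eta$ is linear and, as $\chi$ is faithful, $H$ is an abelian normal subgroup of index $d$. It\^o's theorem gives $\cd(G)=\{1,d\}$, a contradiction.

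{\bf Step 2.} Parts $(b)$ and $(c)$ hold, and $Z(G)=1$. By Step 1, $a_0=1$ if $\chi'$ is a linear multiple of $\chi$, and $a_0=0$ otherwise. By \eqref{count} we get $a_2=a_0$, which is $(b)$. For $\chi'=\chi$ this leaves $a_1d+a_3d_3=d(d+1)/2$, which gives $(c)$. In both cases of $(c)$ there is a constituent of degree $d$. It is faithful and has $Z(G)$ in its kernel, so $Z(G)=1$.

{\bf Step 3.} $G$ is almost simple and $(a)$ holds. Let $V$ afford $\chi$, and let $E_0$ be the space of trace zero elements of $\End(V)$. By $(c)$, a non-zero submodule of $E_0$ of dimension less than $2d$ has dimension exactly $d$.

A subgroup of index at most $d$ has a permutation character with only linear constituents, so it contains $G'$. As $\chi_{G'}$ is irreducible, $\chi$ is therefore primitive. Let $N$ be a minimal normal subgroup of $G$. Then $\chi_N=e\theta$ with $\theta\in\Irr(N)$, and $\theta(1)>1$ because $Z(G)=1$. By Clifford theory, $V$ is a tensor product of projective representations of $G$ of degrees $e$ and $\theta(1)$. If $e>1$, one of the factors has degree $r$ with $1<r^2\leq d$. Its endomorphisms of trace zero form a submodule of $E_0$ of dimension $r^2-1<d$, which is impossible. So $\chi_N$ is irreducible and $C_G(N)=Z(G)=1$.

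Write $N=S^k$ with $S$ non-abelian simple, and correspondingly $V=V_1\otimes\dots\otimes V_k$. The subalgebras $\End(V_i)$ are permuted transitively by $G$, so the $V_i$ have a common dimension $r\geq 2$, and $d=r^k$. The trace zero parts of these subalgebras span a submodule of $E_0$ of dimension $k(r^2-1)$. If $k\geq 2$, this is less than $2r^k$, so $k(r^2-1)=r^k$. This is absurd, as $r^2-1>1$ is prime to $r$. Hence $k=1$.
\end{proof}

Step 1 of the next proof is a matrix version of the argument on eigenvalue multiplicities that Gowers \cite{Gow} used for quasirandom groups. Step 3 reverses the known passage from a multiply transitive group to a commutative algebra on its deleted permutation module (see Harada \cite{Har}).

\begin{theorem}\label{four}
Let $n\geq 22$, and suppose that $G$ satisfies $(*)$ and $\cd(G)\neq\{1,d\}$. Then $G\cong A_n$ or $G\cong S_n$.
\end{theorem}

\begin{proof}
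{\bf Step 1.} The second case of Theorem \ref{red}$(c)$ never occurs. Suppose that it occurs for $\chi$. Then $d$ is odd; put $m=(d+1)/2$. Let $V$ be a unitary module affording $\chi$, and give $E=\End(V)$ the inner product $\tr(AB^*)$. There are orthogonal decompositions
\[
E=\C I\oplus U\oplus W,\qquad U=U_1\oplus\dots\oplus U_m,
\]
where $U_i$ affords $\chi_i\in\Irr(G)$ of degree $d$ and $W$ affords $\psi\in\Irr(G)$ of degree $d_2$. The map $A\mapsto A^*$ sends irreducible submodules to irreducible submodules of the same dimension, so it preserves $U$ and $W$.

For a submodule $Y\subseteq E$ define $T_Y:E\to E$ by $T_Y(X)=\sum_AAXA^*$, where $A$ runs over an orthonormal basis of $Y$. This operator does not depend on the basis, so it commutes with $G$. Schur's lemma gives $T_Y(I)=(\dim Y/d)I$. Moreover $T_U$ is self-adjoint, $T_{\C I}(X)=X/d$, and $T_E(X)=\tr(X)I$. In particular $T_W=-T_U-1/d$ on $E_0=U\oplus W$. We write $\Tr$ for the trace of an operator on $E$, and recall that $X\mapsto AXA^*$ has trace $|\tr A|^2$. We shall estimate $\tau=\Tr(T_U^2T_W)$ in two ways.

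Let $x_j$ be the eigenvalues of $T_U$ on $E_0$, listed with multiplicity. We have $\Tr(T_U^2)=\sum_{A,B}|\tr(AB)|^2=\dim U=md$, so
\[
\sum_jx_j^2=md-m^2=m(d-1)/2.
\]
Each eigenspace in $E_0$ is a submodule and so has dimension at least $d$. Hence $x_j^2\leq m(d-1)/(2d)<d/4$, and
\begin{equation}\label{lower}
\begin{split}
\tau=\frac{m^2d_2}{d}-\sum_jx_j^2\Big(x_j+\frac1d\Big)
&\geq\frac{m^2d_2}{d}-\frac{m(d-1)}{2}\Big(\frac{\sqrt d}{2}+\frac1d\Big)\\
&=\frac m4\big(d^2-5-(d-1)\sqrt d\,\big).
\end{split}
\end{equation}

On the other hand, $\tau=\sum|\tr(ABC)|^2$, where $A,B$ run over an orthonormal basis of $U$ and $C$ over one of $W$. Let $P:E\to U$ be the orthogonal projection and $\mu_i:U_i\otimes W\to E$ the multiplication map. Summing first over $A$, we see that $\tau$ is the sum of the squared Hilbert--Schmidt norms of the maps $P\mu_i$. If $B_1,\dots,B_d$ is an orthonormal basis of $U_i$, then $\sum B_jB_j^*=I$, so the block matrix $(B_1\ \cdots\ B_d)$ has operator norm $1$. Thus $\|\sum B_jC_j\|^2\leq\sum\|C_j\|^2$ for all $C_j\in E$. So $P\mu_i$ has operator norm at most $1$, and
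\[
\tau\leq\sum_{i=1}^m\operatorname{rank}(P\mu_i).
\]
The rank of $P\mu_i$ is at most $d$ times the number of constituents of degree $d$ in $\chi_i\psi$. Let $\psi_i$ be the constituent of degree $d_2$ of $\chi_i\bar\chi_i$. For $\chi'\in\Irr(G)$ of degree $d$, Theorem \ref{red}$(b)$ shows that $[\chi_i\psi,\chi']=[\psi,\chi'\bar\chi_i]$ is at most $1$, and is non-zero only if $\chi'=\lambda\chi_i$ and $\psi=\lambda\psi_i$ with $\lambda$ linear. There are at most $l=\ell(\psi)$ such $\lambda$. Hence $\tau\leq mdl$.

Comparison with \eqref{lower} gives $4dl\geq d^2-5-(d-1)\sqrt d$. For $d=21$ and $d=23$ this yields $l>4$. For $d\geq 25$ it yields $4l\geq d-\sqrt d\geq 4d/5$. So in all cases $l\geq 5$ and $d\leq 5l$. But $l$ divides $|G:G'|$ and $d_2^2$, and $d_2$ is prime to the odd number $d$. As $d$ is a degree of the socle of $G$, this contradicts Lemma \ref{out}.

{\bf Step 2.} Some absolutely irreducible real $G$-module of dimension $d$ carries a non-zero invariant symmetric trilinear form. By Step 1, for each irreducible unitary module of dimension $d$, its endomorphism algebra has a unique irreducible submodule of dimension $d$. This submodule is closed under adjoints, and its Hermitian elements are a real form of it. So there is an absolutely irreducible real module $V$ of dimension $d$. Fix an invariant inner product $\langle\ ,\ \rangle$ on $V$.

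For any such $V$, the constituents of $\End(V)$ have dimensions $1,d,d_2,d_3$. The skew-symmetric operators form a submodule of dimension $d_3$ not containing $I$, so this submodule is absolutely irreducible. The submodule $U$ of dimension $d$ therefore consists of symmetric operators of trace zero. Choose a basis $A_1,\dots,A_d$ of $U$ with $\tr(A_iA_j)=\delta_{ij}$, and put $T(X)=\sum A_iXA_i$. As before, $T$ commutes with $G$ and $\sum A_i^2=I$.

On skew-symmetric operators, $X\mapsto A_iXA_i$ has trace $\frac12((\tr A_i)^2-\tr A_i^2)=-\frac12$. So $T$ acts on them as the scalar $-u$, where $u=d/(2d_3)=1/(d-1)$. Applied to the operators $yz^{\mathsf t}-zy^{\mathsf t}$, this says that
\[
F(x,y,z,w)=\sum_i\langle A_ix,y\rangle\langle A_iz,w\rangle+u\langle x,y\rangle\langle z,w\rangle
\]
is symmetric in $y$ and $z$. It is visibly symmetric in $x,y$ and in $z,w$, so it is symmetric in all four variables. The identity $F(x,y,z,w)=F(x,w,y,z)$ is the case $X=yz^{\mathsf t}$ of
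\begin{equation}\label{gauss}
T(X)+uX=\sum_j\tr(A_jX)A_j+u\tr(X)I,
\end{equation}
which therefore holds for all $X\in\End(V)$.

The trilinear form $\tr(ABC)$ on $U$ is invariant and symmetric. Suppose it is zero. Then \eqref{gauss} gives $T(A_j)=(1-u)A_j$ and $T(A_1A_k)=u(\delta_{1k}I-A_1A_k)$. Consider $M=\sum_{j,k}A_jA_1A_kA_jA_k$. Summing first over $k$ gives
\[
M=\sum_jA_jA_1T(A_j)=(1-u)^2A_1\neq 0.
\]
Summing first over $j$ gives
\[
M=\sum_kT(A_1A_k)A_k=u\Big(A_1-A_1\sum_kA_k^2\Big)=0.
\]
So the form is non-zero, and $U$ is the module required.

{\bf Step 3.} $G$ is $4$-transitive of degree $n$. Now let $V$ be the module found in Step 2. We keep the notation $U,u,F$, which was set up for an arbitrary absolutely irreducible real module of dimension $d$. Write the trilinear form as $\langle x*y,z\rangle$, where $*$ is a commutative $G$-invariant product on $V$. Sending $x$ to the operator $y\mapsto x*y$ is a non-zero $G$-map $V\to\End(V)$, and hence an isomorphism onto $U$. After scaling the product we may assume that it is an isometry. Taking the $A_i$ to be the images of an orthonormal basis of $V$, we get
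\[
F(x,y,z,w)=\langle x*y,z*w\rangle+u\langle x,y\rangle\langle z,w\rangle=\big\langle(x*y)*z+u\langle x,y\rangle z,\,w\big\rangle.
\]

Make $R=\R 1\oplus V$ into a commutative algebra with identity $1$ by setting $xy=u\langle x,y\rangle 1+x*y$ for $x,y\in V$. Then
\[
(xy)z=u\langle x*y,z\rangle 1+(x*y)*z+u\langle x,y\rangle z
\]
is symmetric in $x,y,z$, because $F$ is symmetric. So $R$ is associative. Let $\varepsilon:R\to\R$ be the coefficient of $1$. The form $\varepsilon(rs)$ is positive definite, and the multiplication operators of $R$ commute and are self-adjoint for it. Diagonalizing them simultaneously shows that $R\cong\R^n$ as an algebra.

The group $G$ acts faithfully on $R$ by automorphisms, so it permutes the $n$ primitive idempotents faithfully. The permutation character is $1+\chi$, where $\chi$ is the character of $V$. Since $U\cong V$, the permutation character on ordered pairs of distinct points is
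\[
(1+\chi)\chi=1+2\chi+\psi+\gamma,
\]
with $\psi,\gamma$ irreducible of degrees $d_2,d_3$. It has norm $7$, so $G$ has seven orbits on ordered pairs of such pairs. So does $S_n$, and one of its orbits consists of the quadruples of distinct points. Thus $G$ is $4$-transitive.

The only $4$-transitive groups of degree $n\geq 22$ are $A_n$, $S_n$, $M_{23}$ and $M_{24}$ (see \cite[Section 7.3]{DM}). The last two have an irreducible character of degree $45$, which $(*)$ forbids.
\end{proof}

\begin{theorem}\label{twodeg}
Let $n\geq 11$. Suppose that $d_2,d_3\in\cd(G)$ and that every degree of $G$ not exceeding $dd_3$ lies in $\cd(S_n)$. If $n\in\{13,14\}$, suppose also that $\cd(G)=\cd(S_n)$. Then no quotient of $G$ has degree set $\{1,d\}$.
\end{theorem}

\begin{proof}
A group with two degrees is solvable \cite[Corollary 12.6]{Isaacs}. So if such a quotient exists, Lemma \ref{frob} applies with $f=d$.

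First let $n=14$. The partition $(8,2,1^4)$ gives the degree $x=8085=3\cdot5\cdot7^2\cdot11$, and $13x>69498=b(S_{14})$. No prime power $e>1$ dividing $x$ is congruent to $\pm1$ modulo $13$. This contradicts both cases of Lemma \ref{frob}.

Now let $n\neq 14$ and take $x=d_2$. Note that $\gcd(d,d_2)$ is $2$ if $d\equiv2\pmod4$, and $1$ otherwise. In case $(a)$ of Lemma \ref{frob}, $d$ is a prime power and hence prime to $d_2$. Then $dd_2\in\cd(G)$, contrary to Lemma \ref{gaps}$(b)$. So case $(b)$ holds, and together with Lemma \ref{gaps}$(b)$ it gives $d_2=em$, where $e>1$ is a power of $p$ and $e\equiv\pm1\pmod d$. Recall that $2d_2\equiv-2\pmod d$.

If $e\equiv-1$, then $2m\leq 2d_2/(d-1)<d$ and $2m\equiv2\pmod d$, so $m=1$. Then $d_2$ is a prime power, contrary to Lemma \ref{known}$(a)$. Hence $e\equiv1$. Now $2m\leq d-2$ and $2m\equiv-2\pmod d$, so $2m=d-2$. It follows that $d$ is even and $n=e$ is a power of the odd prime $p$.

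Apply Lemma \ref{frob}$(b)$ to $x=d_3$, which is prime to $p$. We get $dd_3/t\in\cd(G)$ for a divisor $t$ of $\gcd(d,d_3)=d/2$. By Lemma \ref{gaps}$(c)$, $n=p=13$. Finally take $x=495$. This shows that $5940$ or $1980$ is a degree of $S_{13}$. Both are prime to $13$. But by the hook formula, the degrees of $S_{13}$ prime to $13$ are the numbers $\binom{12}{i}\leq 924$, a contradiction.
\end{proof}

We next determine what can lie below a quotient with socle $A_n$.

\begin{theorem}\label{ker}
Let $n\geq 5$, and let $G/N$ be almost simple with socle $A_n$. Suppose that $d_1(G)\geq n-1$ and $b(G)\leq b(S_n)$. Then $G'$ is quasisimple with $G'/Z(G')\cong A_n$. Moreover $N=C_G(G')$ and $|G:G'N|\leq 2$.
\end{theorem}

\begin{proof}
Let $L$ be minimal among the normal subgroups of $G$ not contained in $N$, and put $M=L\cap N$. Then $L$ is perfect and $L/M\cong A_n$. Every normal subgroup of $G$ properly contained in $L$ lies in $M$.

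{\bf Step 1.} $M=Z(L)$. Put $K=[M,L]$ and suppose $K\neq 1$. Passing to a quotient of $G$, we may assume that $K$ is minimal normal in $G$. As $L$ is perfect, the three subgroups lemma gives $[K,L]=K$. The group $Q=L/K$ is a perfect central extension of $A_n$. So its centre $Z$ has order at most $2$, or has order $3$ or $6$ with $n\in\{6,7\}$. For $T\leq Q$ let $\bar T$ denote the image of $T$ in $A_n$.

Let $\theta\in\Irr(K)$ have stabilizer $T$ in $Q$. By the Clifford correspondence and \cite{Gal}, at most $k(T)$ irreducible characters of $L$ lie over $\theta$. The squares of their degrees add up to $|Q:T|^2|T|\theta(1)^2$. Therefore
\[
b(S_n)^2\geq b(L)^2\geq|Q|^2/c(T)\geq|A_n|^2/c(\bar T).
\]
By Lemma \ref{big},
\begin{equation}\label{stab}
c(\bar T)>|A_n|\quad\text{for every }\theta\in\Irr(K).
\end{equation}

Suppose that $K$ is non-abelian. If $L$ normalized each simple factor of $K$, it would induce only inner automorphisms on $K$, because outer automorphism groups of simple groups are solvable. Then $L=K\times C_L(K)$ with both factors in $M$, which is absurd. So $Q$ permutes the simple factors non-trivially. Let $\Omega$ be the set of $Z$-orbits on them. If $Q$ preserves a $Z$-orbit, then on this orbit it centralizes a transitive abelian group; so it acts there as an abelian group, and hence trivially. Thus $A_n$ acts non-trivially on $\Omega$. Lemma \ref{orbit}, applied to the subsets of $\Omega$ under symmetric difference, provides $\Sigma\subseteq\Omega$ whose stabilizer $T_0$ has $c(T_0)\leq|A_n|$. Choose $\theta\in\Irr(K)$ to be non-trivial on exactly those simple factors that belong to members of $\Sigma$. Then $\bar T\leq T_0$, contrary to \eqref{stab}.

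So $K$ is abelian, and $Q$ acts non-trivially on the group $\Irr(K)$. If $Z$ acts trivially, Lemma \ref{orbit} again contradicts \eqref{stab}. Otherwise some $z\in Z$ of prime order acts non-trivially on $K$. As $\langle z\rangle$ is normal in $G/K$, we have $C_K(z)=1$. Take any $1\neq\theta\in\Irr(K)$; then $z\notin T$.

If $z$ has order $2$, then every $2$-element of $Q$ lying over a double transposition has square $z$. Hence $\bar T$ contains no double transposition, and so it has no small support. Now Lemma \ref{sub} contradicts \eqref{stab}.

If $z$ has order $3$, then $\bar T$ contains no Sylow $3$-subgroup of $A_n$. Otherwise $\langle z\rangle$ would have a complement in a Sylow $3$-subgroup of $Q$, and hence in $Q$ by Gasch\"utz's theorem. So $3$ divides $|A_n:\bar T|$, and this index is at least $6$ for $n=6$ and at least $15$ for $n=7$. Then $b(L)\geq|Q:T|\geq 3|A_n:\bar T|>b(S_n)$, a contradiction.

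{\bf Step 2.} Conclusion. We have $[N,L]\leq M=Z(L)$, so $[N,L]=1$ by the three subgroups lemma. Hence $N=C_G(L)$. Since $\Aut(A_6)$ has an irreducible character of degree $20>b(S_6)$, we have $|G:LN|\leq 2$ for all $n$.

Suppose that $G/L$ is non-abelian. Then it has a degree at least $n-1$, so $N/M\cong LN/L$ has a degree $y\geq(n-1)/2$. As $LN/M\cong A_n\times N/M$, we get $b(G)\geq y\,b(A_n)$. For $n\geq 6$ this exceeds $b(S_n)$, since $y>2$ and $b(A_n)\geq b(S_n)/2$. For $n=5$ it is at least $10>b(S_5)$. So $G/L$ is abelian and $L=G'$.
\end{proof}

The following theorem extends \cite[Theorem 3.3]{TV}. Its proof follows the method of \cite[Section 5]{BTZ}, with a shorter treatment of the sporadic groups.

\begin{theorem}\label{chief}
If $G$ is non-solvable, $n\geq 5$ and $\cd(G)\subseteq\cd(S_n)$, then $G$ has an almost simple quotient with socle $A_n$.
\end{theorem}

\begin{proof}
Factoring out the centralizer of a non-abelian chief factor, we may assume that $S^k\leq G\leq\Aut(S)\wr S_k$, where $S$ is simple and $G$ is transitive on the $k$ factors. By Lemma \ref{known}$(b)$ it suffices to rule out $k\geq 2$.

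Let $p\geq 5$ be the largest prime divisor of $|S|$. By the It\^o--Michler theorem $p$ divides a degree of $S$. So $p^k$ divides a degree of $G$, and hence divides $n!$. Therefore
\begin{equation}\label{nk}
n\geq 2p\geq 10\qquad\text{and}\qquad k<n/(p-1).
\end{equation}
Let $1\neq\theta\in\Irr(S)$ extend to $\Aut(S)$. Then $\theta\times1\times\dots\times1$ and $\theta\times\dots\times\theta$ extend to their inertia groups in the wreath product. So $k\theta(1)$ and $\theta(1)^k$ belong to $\cd(G)$.

Case $S$ is of Lie type, including $A_5$ and $A_6$ but not the Tits group. The Steinberg character extends to $\Aut(S)$ \cite{Feit} and has prime power degree $a\geq 4$. Lemma \ref{known}$(a)$ gives $a^k=n-1$. Then $1<ka<n-1$, which is impossible.

Case $S=A_m$ with $m\geq 7$. Both $k(m-1)$ and $km(m-3)/2$ are degrees of $G$. Since $p>m/2$, \eqref{nk} gives $k(m-1)<2n<d_2$. So $k(m-1)=n-1$ and $m<n$. Then
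\[
n-1<km(m-3)/2<(n-1)(m-2)/2<d_2,
\]
contrary to Lemma \ref{ras}.

\begin{table}[ht]
\caption{Two degrees of characters extendible to $\Aut(S)$}\label{T3}
\begin{tabular}{c|c|c|c||c|c|c|c}
\hline
$S$ & $p$ & $a$ & $a'$ & $S$ & $p$ & $a$ & $a'$\\ \hline
$M_{11}$ & 11 & 10 & 11 & $O'N$ & 31 & 10944 & 26752\\
$M_{12}$ & 11 & 45 & 54 & $Co_1$ & 23 & 276 & 299\\
$M_{22}$ & 11 & 21 & 55 & $Co_2$ & 23 & 23 & 253\\
$M_{23}$ & 23 & 22 & 45 & $Co_3$ & 23 & 23 & 253\\
$M_{24}$ & 23 & 23 & 45 & $Fi_{22}$ & 13 & 78 & 429\\
$J_1$ & 19 & 56 & 76 & $Fi_{23}$ & 23 & 782 & 3588\\
$J_2$ & 7 & 36 & 63 & $Fi_{24}'$ & 29 & 8671 & 57477\\
$J_3$ & 19 & 324 & 816 & $HN$ & 19 & 760 & 3344\\
$J_4$ & 43 & 1333 & 299367 & $Ly$ & 67 & 2480 & 45694\\
$HS$ & 11 & 22 & 77 & $Th$ & 31 & 248 & 4123\\
$McL$ & 11 & 231 & 252 & $B$ & 47 & 4371 & 96255\\
$Suz$ & 13 & 143 & 364 & $M$ & 71 & 196883 & 21296876\\
$He$ & 17 & 680 & 1920 & ${}^2F_4(2)'$ & 13 & 78 & 300\\
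$Ru$ & 29 & 378 & 406 & & & & \\ \hline
\end{tabular}
\end{table}

Case $S$ is sporadic or the Tits group. Here $n\geq 14$. Take the degrees $a<a'$ in Table \ref{T3}. If $\Out(S)\neq1$, then $|\Out(S)|=2$ and each of these degrees belongs to a unique character \cite{atlas}, which therefore extends. So $ka,ka'\in\cd(S_n)$.

Every entry satisfies $6a<(p-1)(2p-1)(2p-5)$. By \eqref{nk} this gives $ka<d_4$, so $ka\in\{d,d_2,d_3\}$. If $ka=d$, then $ka'\geq d_2$. Otherwise $ka'\geq ka+2>d_3$, and so $ka'\geq d_4$. In both cases
\begin{equation}\label{ratio}
a'/a\geq\min(d_2/d,\ d_4/d_3)>(n-4)/3.
\end{equation}
Apart from $J_4$ and $M$, every entry has $a'/a\leq(2p-4)/3$, contrary to \eqref{nk} and \eqref{ratio}. For $J_4$ we have $n\geq 86$ and $ka<32n<d_2$, so $n=ka+1\geq 2667$. For $M$ we have $d_3\geq 2a$, so $n\geq 889$. As $a'/a<225$ for both groups, \eqref{ratio} fails again.
\end{proof}

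{\bf Proof of Theorem \ref{seven}.} Let $\bar G$ be a quotient of $G$ of least order with $d\in\cd(\bar G)$. By \eqref{chain}, $\bar G$ satisfies $(*)$ and $G$ satisfies the hypotheses of Theorem \ref{twodeg}. So $\cd(\bar G)\neq\{1,d\}$, and Theorem \ref{four} gives $(a)$. Part $(b)$ then follows from Theorem \ref{ker}.

For the last assertion, choose primes $p_i\equiv1\pmod{d_i(S_n)}$ for $1\leq i\leq6$. Let $H$ be the direct product of the six Frobenius groups $\Z_{p_i}\rtimes\Z_{d_i(S_n)}$. It is metabelian, and its degrees are the products of distinct numbers among $d,d_2,\dots,d_6$. A product of two or more of them is at least $dd_2>d_6$. $\hfill\square$

\medskip
{\bf Proof of Theorem \ref{incl}.} We first compute the degrees of the groups listed. Suppose that $G'\cong A_n$. Then $G'\cap Z(G)=1$, so each linear character of $Z(G)$ extends to a linear character of $G$. Hence $\cd(G)=\cd(G/Z(G))$, which is $\cd(S_n)$ or $\cd(M_{10})=\{1,9,10,16\}$. Suppose next that $G/Z(G)\cong S_5$. Then $\cd(G)$ contains $\cd(S_5)$ and consists of degrees of irreducible projective representations of $S_5$. The spin degrees of $S_5$ are $4$ and $6$, so $\cd(G)=\cd(S_5)$.

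Conversely, let $G$ be non-solvable with $\cd(G)\subseteq\cd(S_n)$. Put $L=G'$ and $N=C_G(L)$. By Theorems \ref{chief} and \ref{ker}, $L$ is quasisimple, $G/N$ is almost simple with socle $A_n$, and $|G:LN|\leq2$. Note that $[N,G]\leq N\cap L=Z(L)$.

If $Z(L)=1$, then $N=Z(G)$. By Lemma \ref{known}$(c)$ we have $G/N\not\cong A_n$. For $n=6$ the group $PGL_2(9)$ is excluded by its degree $8$. So $G/Z(G)\cong S_n$, or $n=6$ and $G/Z(G)\cong M_{10}$.

Now suppose that $Z(L)\neq1$. Every degree of $L$ divides a degree of $S_n$. The groups $3.A_6$, $2.A_7$, $3.A_7$, $2.A_8$, $2.A_9$ have irreducible characters of degrees $15,36,24,80,336$ respectively \cite{atlas}. By Table \ref{T1}, none of them is a quotient of $L$. So $|Z(L)|=2$, and $n\in\{5,6\}$ or $n\geq10$.

Let $\mu$ be the non-trivial character of $Z(L)$, and let $\gamma\in\Irr(N)$ lie over $\mu$. Since $N'\leq Z(L)\leq Z(N)$, the group $N$ is nilpotent with abelian Sylow subgroups for all odd primes. So $\gamma(1)$ is a power of $2$. For each $\alpha\in\Irr(L)$ over $\mu$, the central product $LN$ has the irreducible character $\alpha\cdot\gamma$. Hence $\alpha(1)\gamma(1)\in\cd(G)$ if this character is $G$-invariant, and $2\alpha(1)\gamma(1)\in\cd(G)$ if it is not.

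If $n\geq10$, let $\alpha$ be a basic spin character, of degree $2^{\lfloor n/2\rfloor-1}>n-1$. This contradicts Lemma \ref{known}$(a)$. If $n=6$, the choice $\alpha(1)=10$ gives $\gamma(1)=1$. The choice $\alpha(1)=4$ then puts $4$ or $8$ in $\cd(S_6)$, which is false.

So $n=5$ and $L\cong SL_2(5)$. The choice $\alpha(1)=6$ shows that every $\gamma$ over $\mu$ is linear and $G$-invariant. The same holds for the irreducible characters of $N/Z(L)$, because $[N,G]\leq Z(L)$. Thus $N=Z(G)$. Finally $G\neq LN$, since $2\in\cd(L)$ and $2\notin\cd(G)$. So $G/Z(G)\cong S_5$. $\hfill\square$

\medskip
{\bf Proof of Theorem \ref{main}.} We have just seen that the groups in the statement have degree set $\cd(S_n)$, and that the groups involving $M_{10}$ do not. By Theorem \ref{incl}, it remains to show that no solvable group $G$ has $\cd(G)=\cd(S_n)$. Suppose that $G$ is such a group.

Let $n\geq11$, and let $\bar G$ be a quotient of $G$ of least order with $d\in\cd(\bar G)$. It satisfies $(*)$ by Lemma \ref{gaps}$(a)$. Since it is solvable, Theorem \ref{red} gives $\cd(\bar G)=\{1,d\}$. This contradicts Theorem \ref{twodeg}.

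Let $5\leq n\leq10$, and apply Lemma \ref{frob} to a smallest non-abelian quotient of $G$. Table \ref{T1} shows that if $f\in\cd(S_n)$ is a non-trivial power of $p$, then $f$ times the largest degree prime to $p$ exceeds $b(S_n)$. So case $(b)$ of the lemma holds.

Consider the three degrees printed in bold in the row for $n$. None of them divides another degree. Moreover, for every non-trivial degree $f$, two of them, say $x$ and $y$, are not divisible by $f$ and satisfy $\gcd(x,y)^2\leq f$. Indeed, one can choose them with $\gcd(x,y)\leq2$, except in the following cases:
\[
\begin{array}{c|c|c|c}
n & f & x,\ y & \gcd(x,y)\\ \hline
8 & 64 & 42,\ 90 & 6\\
9 & 70 & 48,\ 162 & 6\\
10 & 35\text{ or }350 & 567,\ 768 & 3\\
10 & 768 & 350,\ 567 & 7
\end{array}
\]
For each divisor $t$ of $\gcd(f,x)$, the number $fx/t$ is a proper multiple of $x$, and so is not a degree. Hence $p^a$ divides $x^2$, and likewise $y^2$. Thus $p^a\leq\gcd(x,y)^2\leq f$, whereas $p^a>f$. This contradiction proves the theorem. $\hfill\square$

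\medskip
{\bf Proof of Corollary \ref{cor}.} For $n\geq5$, Theorem \ref{main} gives $G/Z(G)\cong S_n$, and the order forces $Z(G)=1$. The cases $n\leq3$ are clear. Both $S_4$ and $SL_2(3)$ have order $24$ and degree set $\{1,2,3\}$. $\hfill\square$

\end{document}
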